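\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\newtheorem{notn}[thm]{Definitions and Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathscr M}
\newcommand{\OO}{\mathscr O}
\newcommand{\LL}{\mathscr L}
\newcommand{\uf}{\mathfrak u}
\newcommand{\wb}{\mathsf b}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Defo}{Defo}

\title[Boundedness without compactification]{Boundedness of families of
canonically polarized manifolds: a short proof of the Kov\'acs--Lieblich theorem}
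\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14D23}

\begin{document}

\begin{abstract}
Kov\'acs and Lieblich proved that the morphisms from a variety with proper
singular locus to a weakly bounded compactifiable Deligne--Mumford stack fall
into finitely many deformation types, uniformly in families. We give a short
proof, which pulls back an \'etale atlas instead of extending morphisms over a
boundary. The stack need not be compactifiable, and the source need only be
reduced. In particular, the boundedness part of Shafarevich's conjecture holds
for canonically polarized manifolds over every variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, fields have characteristic $0$. Let $C^\circ$ be a smooth curve over
an algebraically closed field $k$. In 1962 Shafarevich predicted the following
statement, which became a theorem of Parshin \cite{Par} and Arakelov \cite{Ara}.

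\begin{thm}[Shafarevich's Conjecture]
For each $q\geq 2$, the curve $C^\circ$ carries only finitely many
non-isotrivial smooth projective families of curves of genus $q$, up to
isomorphism.
\end{thm}

The proof has two halves:
\begin{itemize}
\item[$(\mathbf B)$] \textsc{(Boundedness)} the families fall into finitely many
deformation types;
\item[$(\mathbf R)$] \textsc{(Rigidity)} a non-isotrivial family does not deform.
\end{itemize}
For fibers of higher dimension $(\mathbf R)$ is false, and $(\mathbf B)$ is the
statement to aim for. Its numerical counterpart was established for canonically
polarized fibers by Bedulev and Viehweg \cite{BV}:
\begin{itemize}
\item[$(\mathbf{WB})$] \textsc{(Weak Boundedness)} if $f\colon X\to C$ is a smooth
projective model of a family over $C^\circ$, then $\deg f_*\omega_{X/C}^\nu$ has
an upper bound depending only on $\nu$, the Hilbert polynomial of the fibers,
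the genus of $C$, and $\#(C\setminus C^\circ)$.
\end{itemize}
Kov\'acs and Lieblich \cite{KL} showed that $(\mathbf{WB})$ implies
$(\mathbf B)$, over bases of any dimension and for a large class of moduli
stacks. The purpose of this article is to give a simpler proof of their theorem.

\begin{defn}
Let $U$ be an algebraic space and $\M$ a stack over $k$. \emph{Deformation types}
of morphisms $U\to\M$ are the classes of the equivalence relation generated by
declaring $\Xi|_{U\times w}$ and $\Xi|_{U\times w'}$ equivalent, whenever $W$ is a
connected $k$-scheme, $w,w'\in W(k)$, and $\Xi\colon U\times W\to\M$ is a morphism.
We write $\Defo_h(U)$ for the set of deformation types when $\M$ is the stack of
canonically polarized manifolds with Hilbert polynomial $h$.
\end{defn}

\begin{thm}\label{T:canonical}
The set $\Defo_h(U)$ is finite for every variety $U$. More generally, let $T$ be
a quasi-compact quasi-separated $\Q$-scheme and $U\to T$ an algebraic space of
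finite presentation with reduced geometric fibers. Then $|\Defo_h(U_t)|$ is
bounded as $t$ runs over the geometric points of $T$.
\end{thm}

This is deduced from a statement about stacks. Weakly bounded stacks are defined
as in \cite{KL}; see \eqref{D:wb-stack}.

\begin{thm}\label{T:main}
Let $T$ be a quasi-compact quasi-separated $\Q$-scheme, $\M$ a weakly bounded
separated Deligne--Mumford stack of finite presentation over $T$, and $U\to T$ an
algebraic space of finite presentation with reduced geometric fibers.
\begin{enumerate}
\item There are a $T$-scheme $W$ of finite presentation and a $T$-morphism
$\Xi\colon U\times_TW\to\M$ such that, for every geometric point $t\to T$, every
morphism $U_t\to\M_t$ is isomorphic to the fiber of $\Xi$ at a
$\kappa(t)$-point of $W_t$.
\item The number of deformation types of morphisms $U_t\to\M_t$ is finite and
bounded independently of $t$.
\end{enumerate}
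\end{thm}

These statements contain Theorems 1.6 and 1.7 of \cite{KL}. There $\M$ is also
required to be compactifiable, and $U\to T$ to be \emph{smooth at infinity}: of
finite presentation, with non-smooth locus proper over $T$, and with smooth locus
schematically dense in each geometric fiber. The last condition makes the fibers
reduced, and nothing more is needed here. On the finite presentation of $\M$, see
\eqref{R:fp}.

The proof in \cite{KL} compactifies $U$ and $\M$, bounds the maps to the coarse
space by finiteness theorems for Picard schemes, extends each morphism to a root
stack using purity, and concludes by a boundedness theorem for Hom-stacks. We use
none of these. A morphism $U\to\M$ is recorded by the pullback $V\to U$ of a fixed
\'etale atlas $X\to\M$, the map $V\to X$, and a descent datum. We bound these in
turn.
\begin{itemize}
\item The coarse map satisfies polynomial equations of bounded degree, as one sees
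by restricting to coordinate lines \eqref{P:coarse}.
\item Given the coarse map, the normalization of $V$ is a finite cover with bounded
degree and known branch locus. Such covers also satisfy equations of bounded
degree \eqref{L:primitive}.
\item Each remaining piece of data is a section of a quasi-finite morphism, so it
amounts to a choice of components \eqref{L:sections}.
\end{itemize}
To avoid stratifying a parameter space at each step, we take limits along an
ultrafilter. Besides general facts on schemes and stacks, Theorem~\ref{T:main}
uses resolution of singularities and Koll\'ar's vanishing theorem, both only in
\eqref{L:primitive}, and descent of \'etale morphisms along a finite surjection,
which is needed only for non-normal fibers.

The notion of a weakly bounded stack, and the plan of bounding coarse maps before
their lifts, come from \cite{KL}. Passing to a cover of the base in order to
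lift a map is the classical Chevalley--Weil and Hermite--Minkowski argument. It
appears with level structures in Caporaso's uniform theorem for curves
\cite{Cap}, and in an arithmetic setting for stacks in \cite{JL}. The use of
ultraproducts to obtain uniform bounds follows van den Dries and Schmidt
\cite{DS}; see \cite{BS} for schemes and \cite{HK} for an application to
moduli. For canonically polarized families over a curve, Heier and Takayama
\cite{HT} gave an effective proof that is independent of \cite{KL}, and we borrow
an idea of theirs in \S\ref{S:applications}. Our bounds are not effective.
Shentu's recent extension to stable minimal models \cite{She} builds on
\cite{KL} and retains the hypothesis on the singular locus.

\begin{notn}
A geometric point has values in an algebraically closed field. Stacks and
algebraic spaces are quasi-separated, as in \cite{LMB}. The diagonal of a
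separated Deligne--Mumford stack is finite and unramified. A morphism from a
quasi-compact Deligne--Mumford stack to a scheme is \emph{quasi-finite} if its
composite with an affine \'etale atlas is. Irreducible components carry their
reduced structure. A \emph{$(g,d)$-curve} is the complement $C^\circ$ of $d$ closed
points in a smooth connected projective curve $C$ of genus $g$. The \emph{degree}
of a morphism $C\to\PP^N$ is the degree of the pullback of $\OO(1)$.
\end{notn}

\section{Coarse boundedness}\label{S:coarse}

\subsection{Limits along an ultrafilter}

\begin{para}\label{setup}
In \S\S\ref{S:coarse}--\ref{S:lifting} we fix algebraically closed fields
$(k_i)_{i\in I}$ and an ultrafilter $\uf$ on $I$. ``Almost all $i$'' means all $i$
in some member of $\uf$. If each $i$ satisfies one of finitely many conditions,
then one of the conditions holds for almost all $i$. Put
\[
P_J=\prod_{i\in J}k_i,\qquad K=\varinjlim_{J\in\uf}P_J .
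\]
The ultraproduct $K$ is an algebraically closed field of characteristic $0$. By a
\emph{$K$-scheme} we mean a separated scheme of finite type over $K$.

A finite diagram of $K$-schemes has a finitely presented model over some $P_J$,
and two models agree after shrinking $J$ \cite[IV, \S8]{EGA}. The same is true of
finitely presented algebraic spaces and stacks \cite[4.18]{LMB}. Base change along
$P_J\to k_i$ therefore turns an object $X$ or a morphism $f$ over $K$ into
\emph{specializations} $X_i$, $f_i$, defined for almost all $i$ and compatible with
fiber products. If a morphism is affine, separated, quasi-finite, unramified, or an
open or closed immersion, then so is a suitable model, and hence so are almost all
specializations.

A sequence of objects or morphisms over the $k_i$ \emph{has a limit} if, for almost
all $i$, it is isomorphic to the sequence of specializations of one over $K$. For
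example, polynomials of bounded degree in a fixed set of variables have a limit,
taken coefficient by coefficient. From now on, statements involving $i$ are meant
for almost all $i$.
\end{para}

\begin{lem}\label{L:transfer}
Each of the following properties of $K$-schemes and their morphisms holds over $K$
if and only if it holds for almost all specializations:
\begin{enumerate}
\item a scheme is empty, reduced, connected, integral, normal, or of a given
dimension;
\item a morphism is surjective, dominant, finite, \'etale, or an isomorphism;
\item two morphisms are equal.
\end{enumerate}
Consequently the irreducible and the connected components of $X$ specialize to
those of $X_i$, and for reduced $X$ so does the normalization.
\end{lem}

\begin{proof}
For a model over $P_J$, the set of points of $\Spec P_J$ whose geometric fiber has
a given property in (1) or (2) is constructible
\cite[IV, 9.2.6, 9.6.1, 9.7.7, 9.9.5, 17.7.11]{EGA}. An element of $P_J$ vanishes
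in $K$ exactly when it vanishes in almost all $k_i$. So a constructible set
contains the image of $\Spec K$ exactly when it contains almost all the points
$\Spec k_i$. For (3), apply (2) to the equalizer.

The components are characterized by the listed properties. So is the
normalization: it is a finite morphism from a normal scheme that is an
isomorphism over a dense open set with dense preimage.
\end{proof}

\begin{lem}\label{L:sections}
Let $Y\to S\leftarrow Z$ be morphisms of $K$-schemes with $Z\to S$ quasi-finite.
Assume that $Y$ is reduced or that $Z\to S$ is unramified. Then every sequence of
$S_i$-morphisms $s_i\colon Y_i\to Z_i$ has a limit.
\end{lem}

\begin{proof}
Replacing $Z$ by $Y\times_SZ$, we may assume that $S=Y$. Then $s_i$ is a section,
and so a closed immersion. If $Z\to Y$ is unramified, $s_i$ is also an open
immersion, and its image is a union of connected components of $Z_i$.

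If $Y$ is reduced, the image is a reduced union of irreducible components of
$Z_i$. Indeed, let $Y'$ be an irreducible component of $Y_i$ and $Z'$ one of $Z_i$
containing $s_i(Y')$. Then $Z'$ maps quasi-finitely onto $Y'$, so
$\dim Z'=\dim Y'$ and $Z'=s_i(Y')$.

In both cases there are finitely many candidates for the image, and by
\eqref{L:transfer} they are specializations of subschemes of $Z$. Thus one closed
subscheme $\Gamma\subset Z$ specializes to the image of $s_i$ for almost all $i$.
By \eqref{L:transfer}, $\Gamma\to Y$ is an isomorphism. Its inverse is the limit.
\end{proof}

\subsection{Maps to projective space}

\begin{defn}
Let $\wb\colon\Z_{\geq0}^2\to\Z$ be a function and $Y$ a scheme or stack over an
algebraically closed field. A morphism $Y\to\PP^N$ is \emph{weakly bounded by
$\wb$} if, for every $(g,d)$-curve $C^\circ$ and every morphism $C^\circ\to Y$, the
induced morphism $C\to\PP^N$ has degree at most $\wb(g,d)$. This property is
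preserved by composing with any morphism $Y'\to Y$.
\end{defn}

\begin{prop}\label{P:coarse}
Let $U$ be a reduced affine $K$-scheme. A sequence of morphisms
$\varphi_i\colon U_i\to\PP^N_{k_i}$, all weakly bounded by the same $\wb$, has a
limit.
\end{prop}

\begin{proof}
It suffices to show that the graphs $\Gamma_i$ have a limit
$\Gamma\subset U\times\PP^N$, for then $\Gamma\to U$ is an isomorphism by
\eqref{L:transfer}. Each graph is the reduced union of the graphs over the
irreducible components, so we may assume that $U$ is integral, of dimension $n$.
Choose a finite surjection $x=(x_1,\dots,x_n)\colon U\to\A^n$, say of degree $e$,
and a non-zero polynomial $\delta$ such that $x$ is \'etale over
$\{\delta\neq0\}$. After permuting the coordinates $z_0,\dots,z_N$ of $\PP^N$, the
rational functions $u_{il}=\varphi_i^*(z_l/z_0)$, $1\leq l\leq N$, are defined.
Let $F_{il}\in k_i[x_1,\dots,x_n,z]$ be an irreducible polynomial with
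$F_{il}(x,u_{il})=0$. Its degree in $z$ lies between $1$ and $e$.

We claim that the degree of $F_{il}$ in each $x_j$ is bounded as well. Take $j=1$,
let $r$ be this degree, and suppose $r>0$. Then $x_1$ is algebraic of degree $r$
over $k_i(x_2,\dots,x_n,u_{il})$. Hence
\[
(x_2,\dots,x_n,u_{il})\colon\ U_i\cap\{\delta_i\neq0,\ \varphi_i^*z_0\neq0\}
\longrightarrow\A^n
\]
is generically finite of degree at least $r$. Its fiber $\Sigma$ over a general
point $(a,c)\in\A^{n-1}\times\A^1$ is a finite set of at least $r$ points.

The set $\Sigma$ lies on the curve
$\{(x_2,\dots,x_n)=a,\ \delta_i\neq0\}\subset U_i$. This curve is a finite \'etale
cover, of degree $e$, of an affine line with at most $\deg\delta$ points removed.
It has at most $e$ components, and by the Riemann--Hurwitz formula they are
$(g,d)$-curves with $g$ and $d$ bounded in terms of $e$ and $\deg\delta$. The map
$\varphi_i$ sends $\Sigma$ into the hyperplane $z_l=cz_0$. Since $\Sigma$ is finite,
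a component meeting $\Sigma$ is not sent into this hyperplane, and so it contains
at most $\wb(g,d)$ points of $\Sigma$. This bounds $r$ and proves the claim.

Thus $(F_{il})_i$ has a limit $F_l$, of positive degree in $z$. Let
$U^\circ\subset U$ be the dense open set where the leading coefficients in $z$ of
all the $F_l$ are non-zero. The equations $F_l(x,z_l/z_0)=0$ define a subscheme of
$U^\circ\times\A^N$ that is finite over $U^\circ$. Its closure $Z$ in
$U\times\PP^N$ has dimension $n$, and $Z_i$ contains a dense open subset of
$\Gamma_i$. Hence $\Gamma_i$ is an irreducible component of $Z_i$, and
$(\Gamma_i)$ has a limit by \eqref{L:transfer}.
\end{proof}

\section{Lifting to the stack}\label{S:lifting}

\subsection{Branched covers}

We need a version of the Hermite--Minkowski theorem in which the branch locus may
move. The small primitive element is supplied by a vanishing theorem.

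\begin{lem}\label{L:primitive}
Let $k$ be algebraically closed and $0\neq\delta\in k[x_1,\dots,x_n]$. Let
$Y\to\A^n_k$ be a finite surjection of degree $e$, \'etale over $\{\delta\neq0\}$,
with $Y$ normal and integral. Then $Y$ is isomorphic over $\A^n$ to the
normalization of an integral hypersurface $\{F(x,z)=0\}\subset\A^{n+1}$, where $F$
is monic in $z$ and has total degree at most $e(\deg\delta+1)$.
\end{lem}

\begin{proof}
Let $\pi\colon Y'\to\PP^n$ be a smooth projective model of $Y\to\A^n$, and let $R$
be its ramification divisor, so that
$\OO_{Y'}(R)\simeq\omega_{Y'}\otimes\pi^*\OO(n+1)$. Koll\'ar's theorem
\cite[Theorem 2.1]{Kol} gives $H^j(\PP^n,\pi_*\omega_{Y'}\otimes\OO(m))=0$ for all
$j,m>0$. So $\pi_*\OO_{Y'}(R)$ is $0$-regular, and hence globally generated
\cite[Theorem 1.8.3]{Laz}. In particular $H^0(Y',\OO(R))\subset k(Y)$ spans $k(Y)$
over $k(x)$. A general element $v$ of this space therefore has distinct images
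under the $e$ embeddings of $k(Y)$ over $k(x)$ into an algebraic closure. Then
$u=\delta v$ generates $k(Y)$ over $k(x)$. Let
$F=z^e+a_1z^{e-1}+\dots+a_e$ be its minimal polynomial.

Let $D\subset\PP^n$ be a prime divisor. The extensions of $\ord_D$ to $k(Y)$
correspond to the prime divisors $D'\subset Y'$ dominating $D$. If $D'$ has
ramification index $\varepsilon$, then $\ord_{D'}v\geq1-\varepsilon$. If $D$ meets
$\A^n$, then either $\varepsilon=1$ or $\delta$ vanishes on $D$, and in both cases
$\ord_{D'}u\geq0$. If $D$ is the hyperplane at infinity, then
$\ord_{D'}u\geq-\varepsilon(\deg\delta+1)$. Up to sign, $a_j$ is the $j$-th
elementary symmetric function of the conjugates of $u$. So it is a polynomial of
degree at most $j(\deg\delta+1)$. Finally, $Y$ and the normalization of $\{F=0\}$
are both the normalization of $\A^n$ in $k(Y)$.
\end{proof}

\begin{cor}\label{C:covers}
Let $Z$ be an integral affine $K$-scheme and $Z^\circ\subset Z$ a dense open set.
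Let $Y_i\to Z_i$ be finite surjections of bounded degree, \'etale over $Z_i^\circ$,
with $Y_i$ normal and integral. Then the sequence $(Y_i\to Z_i)$ has a limit.
\end{cor}

\begin{proof}
Choose a finite surjection $Z\to\A^n$ and a polynomial $\delta\neq0$ such that the
preimage of $\{\delta\neq0\}$ lies in $Z^\circ$ and is \'etale over $\A^n$. The
polynomials $F_i$ attached to $Y_i\to\A^n_{k_i}$ by \eqref{L:primitive} have
bounded degree, so they have a limit $F$. By \eqref{L:transfer} the hypersurface
$\{F=0\}$ is integral, and its normalization $Y\to\A^n$ specializes to
$Y_i\to\A^n_{k_i}$. Now apply \eqref{L:sections} with $S=\A^n$.
\end{proof}

\subsection{Pulling back an atlas}

In this subsection $\M$ is a separated Deligne--Mumford stack of finite type over
$K$.

\begin{lem}\label{L:local}
Let $U$ be an algebraic space of finite type over $K$ and $V\to U$ an \'etale
surjection from a $K$-scheme. A sequence $f_i\colon U_i\to\M_i$ has a limit if its
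restriction to $V_i$ has one.
\end{lem}

\begin{proof}
Let $g\colon V\to\M$ be a limit of the restrictions, and choose isomorphisms
$g_i\simeq f_i|_{V_i}$. The isomorphisms between the two pullbacks of $g$ to the
$K$-scheme $V\times_UV$ are represented by a finite unramified morphism
$E\to V\times_UV$. The descent datum of $f_i$ is a section $\theta_i$ of
$E_i\to V_i\times_{U_i}V_i$. By \eqref{L:sections} these sections have a limit
$\theta$, which satisfies the cocycle condition by \eqref{L:transfer}. So
$(g,\theta)$ descends to a morphism $U\to\M$. Its specializations have descent
data $(g_i,\theta_i)$, and hence are isomorphic to the $f_i$.
\end{proof}

\begin{prop}\label{P:lift}
Let $q\colon\M\to\PP^N_K$ be quasi-finite, $U$ a reduced affine $K$-scheme, and
$f_i\colon U_i\to\M_i$ a sequence of morphisms. If $(q_i\circ f_i)$ has a limit,
then so does $(f_i)$.
\end{prop}

\begin{proof}
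Regard $U$ as a scheme over $\PP^N$ by means of the limit of the $q_i\circ f_i$.
Choose an \'etale surjection $X\to\M$ with $X$ affine, and put
\[
V_i=U_i\times_{\M_i}X_i .
\]
The morphism $V_i\to U_i\times X_i$ is finite, being a base change of the diagonal
of $\M_i$. The projection $V_i\to U_i$ is \'etale and surjective. Its geometric
fibers have at most $e$ points, where $e$ bounds the geometric fibers of a model of
$X\to\M$. Let $\wt U\to U$ be the normalization, and put
$\wt V_i=V_i\times_{U_i}\wt U_i$.

\smallskip\noindent\emph{Step 1: the sequence $(\wt V_i\to\wt U_i)$ has a limit.}
The scheme $Z=\wt U\times_{\PP^N}X$ is affine and quasi-finite over $\wt U$, and
$\wt V_i\to Z_i$ is finite. Since $\wt V_i$ is \'etale over $\wt U_i$, with fibers
of at most $e$ points, it is a disjoint union of boundedly many normal integral
schemes. We may assume that their number is constant and treat them one at a time.

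So let $Y_i$ be a component of $\wt V_i$. Its image in $Z_i$ is closed and
irreducible, and it dominates a component of $\wt U_i$. By quasi-finiteness it is
an irreducible component of $Z_i$. Hence it equals $Z'_i$ for one irreducible
component $Z'$ of $Z$, which dominates a component of $\wt U$. As the
characteristic is $0$, the morphism $Z'\to\wt U$ is \'etale on a dense open set
$Z^\circ$. Over $Z^\circ_i$, the finite surjection $Y_i\to Z'_i$ is a morphism
between \'etale $\wt U_i$-schemes, and so it is \'etale. Its degree is at most $e$.
By \eqref{C:covers} the sequence $(Y_i\to Z'_i)$ has a limit, and therefore so does
$(Y_i\to\wt U_i)$.

\smallskip\noindent\emph{Step 2: the sequence $(V_i\to U_i)$ has a limit.}
If $U$ is normal, this is Step 1. In general we use \cite[IX, 4.7]{SGA1}: for a
finite surjection $S'\to S$ of Noetherian schemes, pullback is an equivalence from
separated \'etale $S$-schemes of finite type to such $S'$-schemes with descent
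data.

The limit $\wt V\to\wt U$ of Step 1 is \'etale by \eqref{L:transfer}. The descent
datum on $\wt V_i$ is an isomorphism between its two pullbacks to
$\wt U_i\times_{U_i}\wt U_i$. By the unramified case of \eqref{L:sections} these
isomorphisms have a limit, which is a descent datum on $\wt V$ by
\eqref{L:transfer}. It defines a separated \'etale $U$-scheme $V$ of finite type.
The $i$-th specialization of $V$ has the same descent datum as $V_i$, so the two
are isomorphic over $U_i$.

\smallskip\noindent\emph{Step 3: conclusion.}
The \'etale morphism $V\to U$ is surjective by \eqref{L:transfer}, the scheme $V$
is reduced, and $X\to\PP^N$ is quasi-finite. By \eqref{L:sections} with $S=\PP^N$,
the projections $V_i\to X_i$ have a limit. Its composite with $X\to\M$ is a limit
of the $f_i|_{V_i}$, and \eqref{L:local} finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\subsection{Terminology}

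We recall the hypothesis introduced in \cite[\S4.1]{KL}.

\begin{defn}\label{D:wb-stack}
Let $\M$ be a separated Deligne--Mumford stack of finite type over $T$ with coarse
space $M$. It is \emph{weakly bounded} if there are an open immersion of $M$ into a
proper $T$-scheme $\pi\colon\overline M\to T$, an invertible sheaf $\LL$ on
$\overline M$, an integer $m>0$, and a function $\wb\colon\Z^2_{\geq0}\to\Z$ with
the following properties.
\begin{enumerate}
\item The map $\pi^*\pi_*\LL^m\to\LL^m$ is surjective on $M$ and defines an
immersion $M\to\PP_T(\pi_*\LL^m)$.
\item For every geometric point $t\to T$, every $(g,d)$-curve $C^\circ$ over
$\kappa(t)$, and every morphism $C^\circ\to\M_t$, the pullback of $\LL$ under the
induced map $C\to\overline M_t$ has degree at most $\wb(g,d)$.
\end{enumerate}
\end{defn}

We use only the following consequence.

\begin{lem}\label{L:q}
If $T$ is affine and $\M$ is weakly bounded, there is a quasi-finite morphism
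$q\colon\M\to\PP^N_T$ whose geometric fibers $q_t$ are all weakly bounded by one
function.
\end{lem}

\begin{proof}
Since $M$ is of finite type over $T$, finitely many global sections
$s_0,\dots,s_N$ of $\LL^m$ already define an immersion $M\to\PP^N_T$
\cite[II, 3.8.4]{EGA}. Let $q$ be its composite with $\M\to M$. For a curve as in
\eqref{D:wb-stack}, the map $C\to\PP^N$ is given by the pullbacks of the $s_j$, with
their common zeros removed. Its degree is thus at most $m\wb(g,d)$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Covering $T$ by finitely many affine open sets, we may assume that $T=\Spec A$. Let
$q$ be as in \eqref{L:q}. Consider pairs consisting of a geometric point $t\to T$
and a morphism $U_t\to\M_t$. By finite presentation, each pair arises by field
extension from one in which $\kappa(t)$ has finite transcendence degree over a
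residue field of $T$. Choose a set $(t_i,f_i)_{i\in I}$ of representatives for the
isomorphism classes of the latter, and put $k_i=\kappa(t_i)$. Call $J\subset I$
\emph{bounded} if there are a finitely presented $A$-algebra $B$ and a $T$-morphism
$U_B\to\M$ having each $f_i$, $i\in J$, as its fiber at some $A$-homomorphism
$B\to k_i$. Assertion (1) says that $I$ is bounded.

Let $\uf$ be any ultrafilter on $I$, and use the notation of \eqref{setup}. The
points $t_i$ make every $P_J$, and also $K$, into an $A$-algebra. The
specializations of $U_K$, $\M_K$, $q_K$ are $U_{t_i}$, $\M_{t_i}$, $q_{t_i}$.
Choose an \'etale surjection $U'\to U_K$ with $U'$ affine. It is reduced, because
$U_K$ is a geometric fiber of $U\to T$. The maps $q_{t_i}\circ f_i|_{U'_i}$ have a
limit by \eqref{P:coarse}. Hence the $f_i|_{U'_i}$ have a limit by \eqref{P:lift},
and the $f_i$ have one by \eqref{L:local}. That is, for some $J\in\uf$ there is a
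morphism $U_{P_J}\to\M$ inducing $f_i$ for all $i\in J$. Since $P_J$ is a filtered
colimit of finitely presented $A$-algebras, this morphism is defined over one of
them. So $J$ is bounded.

Thus every ultrafilter contains a bounded set. It follows that finitely many
bounded sets cover $I$: otherwise the complements of the bounded sets would
generate a proper filter, and an ultrafilter extending it would contain no bounded
set. The disjoint union $W$ of the corresponding schemes $\Spec B$ proves (1).

Points in the same connected component of $W_t$ give morphisms of the same
deformation type. The number of connected components of $W_t$ is a constructible
function on the quasi-compact scheme $T$ \cite[IV, 9.7.9]{EGA}, so it is bounded.
This proves (2).
\end{proof}

\begin{rem}\label{R:fp}
For Noetherian $T$, finite type and finite presentation are the same. For general
$T$, the stack is said to be of finite type in \cite[\S4.1]{KL}, but finite
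presentation is assumed in \cite[Proposition 2.14]{KL}, on which the proof there
relies. It cannot be omitted. Let $T=\{1,2,\dots,\infty\}$ be the spectrum of the
ring of eventually constant sequences in $k$, and let $C$ be a smooth projective
curve of genus $2$. Take a closed subscheme $\M\subset C\times T$ whose fiber is $C$
over $\infty$ and consists of $n$ distinct points over $n$. It is projective over
$T$, and weakly bounded by the Riemann--Hurwitz formula. For $U=T$ there are $n$
deformation types over the point $n$.
\end{rem}

\section{Applications to canonically polarized varieties}\label{S:applications}

Let $\M_h$ be the stack over $\overline\Q$ of canonically polarized manifolds $F$
with $\chi(\omega_F^j)=h(j)$. It is a separated Deligne--Mumford stack of finite
type, and its coarse space $M_h$ is quasi-projective \cite[Theorem 1.11]{Vie95}.
Put $n=\deg h$ and $v=K_F^n$; the latter is determined by $h$.

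Let $C^\circ$ be a $(g,d)$-curve over an algebraically closed field. Let
$f\colon X\to C$ be a morphism of smooth projective varieties whose restriction to
$C^\circ$ is an object of $\M_h$, and put $E_\nu=f_*\omega_{X/C}^\nu$. We use the
following facts from \cite[1.3(a), 1.4(c), 1.5]{BV}. The bundles $E_\nu$, $\nu>0$,
are nef. If $f$ is not birationally isotrivial, $\nu\geq2$, and $\omega_F^\nu$ is
very ample on all fibers over $C^\circ$, then
\begin{equation}\label{E:BV}
\deg E_\nu\leq\bigl(n(2g-2+d)+d\bigr)\,\nu\,(\nu^nv+1)\,h(\nu).\tag{$*$}
\end{equation}

In \cite{KL}, weak boundedness of $\M_h$ is deduced from \eqref{E:BV} by means of
semistable reduction and Viehweg's compactification of $M_h$ \cite{Vie10}. Both can
be avoided by lifting generically to the Hilbert scheme. The device of twisting
$E_m$ and applying \eqref{E:BV} to a multiple of $m$ is also used in \cite{HT}.

\begin{lem}\label{L:Mh}
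The stack $\M_h$ is weakly bounded, with respect to the closure of $M_h$ in any
projective embedding $M_h\subset\PP^N$ and the sheaf $\OO(1)$.
\end{lem}

\begin{proof}
By Matsusaka's big theorem, there is an $m\geq2$ such that $\omega_F^m$ is very
ample for all $F$ in $\M_h$. Put $r=h(m)$, and let $H$ be the locally closed
subscheme of the Hilbert scheme of $\PP^{r-1}$ parametrizing the $m$-canonical
embeddings of these manifolds. Fix $l\gg0$, so that the surjections
\[
\Sym^lH^0(\PP^{r-1},\OO(1))\to H^0(F,\omega_F^{lm})
\]
embed $H$ in the Grassmannian $G$ of quotients of rank $h(lm)$. Cover $H$ by
finitely many open sets, on each of which the morphism $H\to M_h\subset\PP^N$ is
given by forms in the Pl\"ucker coordinates with no common zero. Let $a$ bound the
degrees of these forms. All these choices are made over $\overline\Q$.

Now let $C^\circ\to\M_h$ be a morphism from a $(g,d)$-curve over an algebraically
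closed field $k\supset\overline\Q$, and extend the family to $f\colon X\to C$ as
above. We may assume that the induced map $C\to\PP^N$ is not constant. Then $f$ is
not birationally isotrivial, since a canonically polarized manifold is determined
by its birational class.

Let $\mathscr A$ be an invertible sheaf of degree $2g$ on $C$. For $p\in C$, the
space $H^1(C,E_m\otimes\mathscr A(-p))$ is dual to
$\operatorname{Hom}(E_m,\omega_C\otimes\mathscr A^{-1}(p))$. This vanishes, because
$E_m$ is nef and the target has degree $-1$. So $E_m\otimes\mathscr A$ is globally
generated, and we may choose $r$ global sections forming a basis at the generic
point. They embed the generic fiber of $f$ in $\PP^{r-1}$, and so define a rational
map $C\dashrightarrow H$ lifting $C\to\PP^N$. Its extension $C\to G$ corresponds to
the image $Q$ of the multiplication map
\[
\Sym^l(k^r)\otimes\OO_C\longrightarrow E_{lm}\otimes\mathscr A^l .
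\]
As $Q$ is a subsheaf of full rank, the Pl\"ucker degree of $C\to G$ is
\[
\deg Q\leq\deg E_{lm}+2gl\,h(lm).
\]
The generic point of $C$ maps into one of the chosen open subsets of $H$, so
$C\to\PP^N$ has degree at most $a\deg Q$. By \eqref{E:BV} with $\nu=lm$, this is
bounded by a function of $g$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:canonical}]
Every geometric point of $T$ lifts to $T\times_{\Q}\overline\Q$, so we may assume
that $T$ is a $\overline\Q$-scheme. The stack $\M_h\times_{\overline\Q}T$ is weakly
bounded by \eqref{L:Mh}, and Theorem~\ref{T:main} applies. The first assertion is
the case $T=\Spec k$.
\end{proof}

\end{document}
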